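\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\theoremstyle{plain}\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{clm}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\diam}{\operatorname{diam}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\lpc}{\mathrm{lpc}}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\begin{document}

\title[Homotopy type of subsets of surfaces]{Homotopy type of subsets of surfaces\\ and one-dimensional spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y$ be a path-connected space that is one-dimensional and metrizable, or is a subset of a surface, and that is neither the sphere nor the projective plane. We show that homotopy classes of maps from any connected, locally path-connected metrizable space into $Y$ correspond bijectively to conjugacy classes of homomorphisms of fundamental groups. Consequently the locally path-connected spaces $Y$ of this kind are classified up to homotopy equivalence by their fundamental groups. This was known for planar and one-dimensional Peano continua. Here no compactness, local compactness or completeness is assumed.
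\end{abstract}

\maketitle

\section{Introduction}

One of the oldest questions about the fundamental group is how much of a space it remembers. For aspherical CW-complexes the classical answer of Hurewicz and Whitehead is complete: every homomorphism comes from a map, this map is unique up to homotopy, and so the group determines the homotopy type. The proof goes cell by cell, and says nothing about spaces that contain arbitrarily small essential loops.

Eda discovered that such loops can take the place of a cell structure. He showed that a connected, locally path-connected, one-dimensional metric space that is nowhere semilocally simply connected is determined up to homeomorphism by its fundamental group \cite{Eda02}, and that every one-dimensional Peano continuum is determined by it up to homotopy equivalence \cite{Eda10}. Kent extended the second theorem to the class of Peano continua that are planar or one-dimensional \cite{Kent}.

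We remove compactness from Kent's theorem, and we replace the plane by any surface. A \emph{surface} is a connected metrizable $2$-manifold, which may be noncompact, nonorientable, or have boundary. A \emph{one-dimensional space} is a metrizable space of covering dimension at most one. Call a space \emph{low-dimensional} if it is one-dimensional or embeds in a surface, and it is not homeomorphic to $\mathbb S^2$ or $\R P^2$.

\begin{thm}\label{spaces}
Two connected, locally path-connected, low-dimensional spaces are homotopy equivalent if and only if their fundamental groups are isomorphic. Moreover, up to a change of base point, every isomorphism is induced by a homotopy equivalence.
\end{thm}

The Warsaw circle and $\mathbb S^2$ are simply connected and not contractible, so we can neither drop local path-connectedness nor admit the sphere. Theorem \ref{spaces} follows from a classification of maps, in which nothing is assumed about the dimension of the domain.

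\begin{thm}\label{maps}
Let $Y$ be a low-dimensional space and let $Z$ be any connected, locally path-connected metrizable space.
\begin{enumerate}[(i)]
\item Up to a change of base point, every homomorphism $\pi_1(Z,z_0)\to\pi_1(Y,y_0)$ is induced by a continuous map $Z\to Y$.
\item Two maps $Z\to Y$ are homotopic if and only if their induced homomorphisms agree up to a change of base point.
\end{enumerate}
\end{thm}

Theorem \ref{precise} is a more precise version. In the following corollary, $X^{\lpc}$ is the set $X$ with the locally path-connected topology of Definition \ref{lpc}.

\begin{cor}\label{consequences}\leavevmode
\begin{enumerate}[(i)]
\item Theorem \ref{spaces} remains true for the class of retracts of countable products of connected, locally path-connected, low-dimensional spaces.
\item For $X$ in this class, the group of homotopy classes of self-homotopy equivalences of $X$ is isomorphic to $\operatorname{Out}(\pi_1(X))$.
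\item Arbitrary path-connected low-dimensional spaces $X$ and $Y$ have isomorphic fundamental groups if and only if $X^{\lpc}$ and $Y^{\lpc}$ are homotopy equivalent.
\end{enumerate}
\end{cor}

Part (i) of Theorem \ref{maps} is due to Eda when $Z$ is a one-dimensional Peano continuum and $Y$ is one-dimensional \cite{Eda10}. Conner and Kent \cite{CK} and Kent \cite{Kent18} obtained it when both spaces are planar or one-dimensional Peano continua. Very recently Call, Kennedy, Kent and Starr \cite[Theorem 2]{CKKS} proved a case with a domain of higher dimension. There $Y$ is the Hawaiian earring, $Z$ is a simply connected, locally simply connected Peano continuum with a null sequence of circles attached, and the homomorphism is nontrivial near every point of that continuum. Part (ii) was treated for maps between planar Peano continua by Fabel \cite{Fabel}, and for maps from any Peano continuum to a planar or one-dimensional space by Kent \cite{Kent}.

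Kent's homotopies follow paths of least oscillation, which need not exist in a planar set that is not closed. We use no preferred paths. Instead we isolate four properties of $Y$ (Definition \ref{admissible}) and show that they imply a single extension theorem for morphisms of fundamental groupoids, Theorem \ref{extension}. Applied to a point of $Z$ it gives (i), and applied to the two ends of $Z\times[0,1]$ it gives (ii). The hardest of the four properties concerns homomorphisms from the Hawaiian earring group. For one-dimensional spaces it is Eda's theorem. For arbitrary planar sets we prove it in Section \ref{earringsection}: an action on trees locates a point of the plane at which the homomorphism concentrates, and a category argument shows that a path in $Y$ reaches this point.

Several ingredients are borrowed. Defining a map first at the points near which the homomorphism is nontrivial is Eda's strategy \cite{Eda02,Eda10}, also followed in \cite{CK}. The extension through a nerve follows Dugundji \cite{Dug}. The study of planar sets by means of finitely many punctures, and of subsets of surfaces by means of planar covers, goes back at least to Fischer and Zastrow \cite{FZ}. Our category arguments are a form of the infinite product arguments of Higman \cite{Higman} and Eda, and Claim \ref{halfplanes} is analogous to Eda's atomic property for free products \cite{Eda11}. The asphericity of planar sets \cite{CCZ} is used and not reproved.

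\section{Definitions and one-dimensional spaces}

\begin{defn}
Let $I=[0,1]$, and let $B_r(x)$ be the open ball of radius $r$ about $x$. A \emph{path class} is a homotopy class of paths relative to endpoints, and $ab$ means $a$ followed by $b$. A continuous map $f$ sends a class $a$ to a class $f_*(a)$. A class $a$ from $y_0$ to $y_1$ gives the change of base point $\wh a:\pi_1(Y,y_0)\to\pi_1(Y,y_1)$, $\wh a(g)=a^{-1}ga$.

A set $U$ \emph{carries} a path class if some representative of the class lies in $U$. We write $a_n\to y$ if every neighborhood of $y$ carries all but finitely many of the classes $a_n$.
\end{defn}

\begin{defn}\label{lpc}
Let $X$ be a path-connected metric space. Give it a new metric, in which the distance between two points is the infimum of the diameters of the paths joining them, and call the result $X^{\lpc}$. A function from a locally path-connected space to $X$ is continuous if and only if it is continuous as a function to $X^{\lpc}$. Hence the two spaces have the same paths and the same fundamental group, and open balls of $X^{\lpc}$ are path-connected. If $X$ is locally path-connected, the two topologies agree.
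\end{defn}

\begin{defn}
The \emph{Hawaiian earring} $\E$ is the union of the circles with center $(1/k,0)$ and radius $1/k$, for $k\geq1$, based at the origin $o$. Let $\E_n$ be the union of the circles with $k\geq n$. It is a retract of $\E$ and is homeomorphic to $\E$. Put $G=\pi_1(\E,o)$ and $G_n=\pi_1(\E_n,o)\leq G$, and let $\ell_k$ be the class of the $k$-th circle.
\end{defn}

If $Z$ is metrizable, $c_k\in\pi_1(Z,z)$ and $c_k\to z$, then representatives with diameters tending to zero define a map $\E\to Z$ that sends $\ell_k$ to $c_k$. We need the following form of Higman's theorem.

\begin{thm}[\cite{Higman,Eda92}]\label{higman}
Every homomorphism from $G$ to a free group is trivial on some $G_n$.
\end{thm}

\begin{defn}\label{admissible}
A metrizable space $Y$ is \emph{admissible} if it has the following properties, none of which depends on the choice of a metric.
\begin{itemize}
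\item[(A1)] If paths $\alpha_n$ all lie in one path class and converge uniformly to $\alpha$, then $\alpha$ lies in that class.
\item[(A2)] There is a basis $\mathcal B$ of $Y$ with the following property. Let $n\geq1$ and let $s:\mathbb S^n\to Y$ be a map, assumed nullhomotopic if $n=1$. Then $s$ has an extension over the ball whose image lies in every member of $\mathcal B$ that contains $\im(s)$.
\item[(A3)] For each $y\in Y$ and each neighborhood $U$ of $y$, there is a neighborhood $V$ of $y$ with the following property. Suppose that $a$ is a path class ending at $y'$, that $g_n\in\pi_1(Y,y')$ are nontrivial with $g_n\to y'$, and that $V$ carries every $ag_na^{-1}$. Then $U$ carries $a$.
\item[(A4)] For each homomorphism $\varphi:G\to\pi_1(Y,y_0)$ there is a path class $a$ from $y_0$ to some $y\in Y$ such that $\wh a\varphi(\ell_k)\to y$.
\end{itemize}
\end{defn}

For one-dimensional spaces these properties follow quickly from the known results below. A path is \emph{reduced} if it has no nonconstant nullhomotopic subloop.

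\begin{thm}\label{onedimfacts}
Let $Y$ be a one-dimensional space.
\begin{enumerate}[(i)]
\item Every path in $Y$ is homotopic within its own image to a reduced path, and homotopic reduced paths have the same image. In particular, a nullhomotopic loop contracts within its image \cite{CF59}, \cite[Theorem 3.9]{CC}.
\item If $Y$ is compact, every map $\mathbb S^n\to Y$ with $n\geq2$ is nullhomotopic \cite{CF57}.
\item If $Y$ is compact and connected, finitely generated subgroups of $\pi_1(Y,y_0)$ are free, and a loop is nullhomotopic as soon as its image under every map to a compact polyhedron is nullhomotopic \cite{CF59b,CC}.
\item For each homomorphism $\varphi:G\to\pi_1(Y,y_0)$ there are a map $f:\E\to Y$ and a path class $a$ from $y_0$ to $f(o)$ with $f_*=\wh a\varphi$ \cite[Theorem 1.1]{Eda02}, \cite[Theorem 1.2]{Eda10}.
\end{enumerate}
\end{thm}

\begin{lem}\label{double}
Let $\gamma$ and $\eta$ be essential loops in a one-dimensional space, and let $a$ be a path class with $a[\gamma]a^{-1}=[\eta]$. Then $K=\im(\gamma)\cup\im(\eta)$ carries $a$.
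\end{lem}

\begin{proof}
Let $\alpha\in a$ be reduced, let $\overline\alpha$ be its reverse, and let $X$ be the image of a homotopy from $\alpha*\gamma*\overline\alpha$ to $\eta$. Define embeddings $i_\pm:X\to X\times\R$ by $i_\pm(x)=(x,\pm d(x,K))$. They agree on $K$. By the sum theorem for dimension, $X'=i_+(X)\cup i_-(X)$ is a one-dimensional continuum. Let $r:X'\to X$ be the projection.

In $X'$ put $a_\pm=[i_\pm\alpha]$ and $g=[i_+\gamma]=[i_-\gamma]$. Then $a_+ga_+^{-1}=[i_\pm\eta]=a_-ga_-^{-1}$, so $c=a_-^{-1}a_+$ commutes with $g$. The group $\langle c,g\rangle$ is free and abelian, hence cyclic. Since $r_*(g)=[\gamma]$ has infinite order, $r_*$ is injective on this group. But $r_*(c)=1$, so $c=1$. Thus $i_+\alpha$ and $i_-\alpha$ are homotopic. Both are reduced, as one sees by applying $r$, so they have the same image. Therefore $d(\alpha(t),K)=0$ for all $t$.
\end{proof}

\begin{prop}\label{onedim}
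Every one-dimensional space is admissible.
\end{prop}

\begin{proof}
For (A1), let $K$ be the union of the images of $\alpha$ and the $\alpha_n$. It is a continuum, and the $\alpha_n$ are homotopic to each other in $K$ by Theorem \ref{onedimfacts}(i). If $\rho$ maps $K$ to a compact polyhedron, then $\rho\alpha$ is homotopic to $\rho\alpha_n$ for large $n$, and hence to $\rho\alpha_1$. By Theorem \ref{onedimfacts}(iii), $\alpha$ is homotopic to $\alpha_1$.

In (A2), Theorem \ref{onedimfacts}(i) and (ii) provide an extension inside $\im(s)$, so any basis will do. Property (A4) follows from Theorem \ref{onedimfacts}(iv).

For (A3), choose $r$ with $B_{2r}(y)\subset U$ and put $V=B_r(y)$. Some $g_n$ has a representative $\gamma$ of diameter less than $r$. Let $\eta$ represent $ag_na^{-1}$ in $V$. By Lemma \ref{double}, a representative of $a$ runs from $\im(\eta)$ to $\im(\gamma)$ inside their union. These two compact sets must therefore meet, and their union lies in $B_{2r}(y)$.
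\end{proof}

\section{Finitely punctured planes}

In this section $Y$ is an arbitrary subset of $\R^2$. We establish (A1), (A2) and (A3) for $Y$.

\begin{defn}
The letter $F$ always denotes a finite subset of $\R^2\setminus Y$, and $P_F=\R^2\setminus F$. Thus $Y\subset P_F$, and $\pi_1(P_F)$ is free. A set $U\subset\R^2$ \emph{carries a path class of $Y$ in $P_F$} if the representatives of the class are homotopic in $P_F$ to a path in $U\setminus F$. This property passes from $F$ to its subsets.

Given a base point $y_0$, we regard the universal cover $p:\wt P_F\to P_F$ as the space of path classes starting at $y_0$, on which $\pi_1(P_F,y_0)$ acts by left multiplication. It is homeomorphic to the plane. Paths starting at $y_0$ are lifted from the constant class $\wt y_0$. If $Q$ is an open round disc, $mQ$ is the concentric disc with $m$ times the radius.
\end{defn}

We quote two results. Every subset of the plane is aspherical \cite{CCZ}. The fundamental group of a planar set injects into its first shape group \cite[Theorem 2]{FZ}. For a planar continuum the latter says that a loop which contracts in every open neighborhood of the continuum contracts in the continuum itself. We use it in the following form.

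\begin{lem}\label{detect}
A loop $\alpha$ in $Y$ that is nullhomotopic in every $P_F$ is nullhomotopic in the intersection of $Y$ with the convex hull of $\im(\alpha)$.
\end{lem}

\begin{proof}
Let $M$ be the union of $\im(\alpha)$ with those bounded components of $\R^2\setminus\im(\alpha)$ that are contained in $Y$. Then $M$ is a continuum, and it lies in $Y$ and in the convex hull of $\im(\alpha)$. It suffices to contract $\alpha$ in a given open neighborhood $O\subset\R^2$ of $M$.

The components of the complement of $M$ in $\mathbb S^2=\R^2\cup\{\infty\}$ are homeomorphic to $\R^2$. Finitely many of them, $V_0,\dots,V_m$ with $\infty\in V_0$, cover the compact set $\mathbb S^2\setminus O$. Put $d_0=\infty$. By the definition of $M$ we can choose $d_i\in V_i\setminus Y$ for $i\geq1$. Let $F=\{d_1,\dots,d_m\}$. Identify $(V_i,d_i)$ with $(\R^2,0)$ and push radially out of a ball that contains the compact set $V_i\setminus O$ in its interior. This retracts $P_F$ into $O$ and fixes $M$. Hence $\alpha$ contracts in $O$.
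\end{proof}

\begin{lem}\label{frontier}
Let $U$ be an open half-plane or an open disc, and let $C$ be a component of $p^{-1}(U)$. The frontier of each component of $\wt P_F\setminus C$ is a single component of $p^{-1}(\partial U)$.
\end{lem}

\begin{proof}
The set $\Lambda=p^{-1}(\partial U)$ is a properly embedded $1$-manifold without boundary in the plane $\wt P_F$. Each of its components separates the plane, by the Jordan curve theorem. So the graph with a vertex for each component of $\wt P_F\setminus\Lambda$ and an edge for each component of $\Lambda$ is a tree. The set $C$ is a vertex. The components of $\wt P_F\setminus C$ correspond to the branches of the tree at this vertex, and each branch is attached by a single edge.
\end{proof}

\begin{lem}\label{crossing}
Let $Q$ be an open disc, $d\in F\cap Q$, and $C$ a component of $p^{-1}(Q)$. Suppose that $g\in\pi_1(P_F,y_0)$ is nontrivial, has winding number zero about $d$, and satisfies $gC=C$. Then, for every $x\in\wt P_F$, every path from $x$ to $gx$ meets $C$. In particular, $g$ preserves no other component of $p^{-1}(Q)$.
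\end{lem}

\begin{proof}
Otherwise $g$ preserves a component of $\wt P_F\setminus C$. By Lemma \ref{frontier} it then preserves a component of $p^{-1}(\partial Q)$, so it is freely homotopic to a loop in $\partial Q\setminus F$. A loop in $\partial Q\setminus F$ with winding number zero about $d$ is nullhomotopic there. Thus $g=1$, a contradiction.
\end{proof}

The next lemma brings information back from the spaces $P_F$ to $Y$.

\begin{lem}\label{descend}
If an open disc $Q$ carries a path class $a$ of $Y$ in every $P_F$, then $Y\cap2Q$ carries $a$ in $Y$.
\end{lem}

\begin{proof}
Let $u:\R^2\to\R$ be a nonconstant affine function that is negative on $Q$, and put $L=u^{-1}(0)$. Let $\alpha\in a$ and suppose that $u(\alpha(t))>0$. We claim that there are $s<t<s'$ such that $\alpha|_{[s,s']}$ is homotopic in $Y$ to a segment of $L\cap Y$.

Let $S_F$ be the set of pairs $(s,s')\in[0,t]\times[t,1]$ for which $\alpha|_{[s,s']}$ is homotopic in $P_F$ to a path in $L\setminus F$. This set is closed. Indeed, a subpath of $\alpha$ with endpoints on $L$ and sufficiently short domain lies in a disc that misses $F$, and so is homotopic in $P_F$ to a segment of $L\setminus F$.

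To see that $S_F\neq\emptyset$, take a lift $\wt\alpha$ to $\wt P_F$, and let $C$ be the component of $p^{-1}(\{u>0\})$ that contains $\wt\alpha(t)$. By hypothesis the endpoints of $\wt\alpha$ are joined by a path that misses $C$. They therefore lie in one component of $\wt P_F\setminus C$. The path $\wt\alpha$ meets the frontier of that component both before and after time $t$. By Lemma \ref{frontier} this frontier is a component of $p^{-1}(L)$. As $\wt P_F$ is simply connected, we obtain a point of $S_F$.

The sets $S_F$ decrease as $F$ increases, so by compactness they have a common point $(s,s')$. The segment from $\alpha(s)$ to $\alpha(s')$ misses every $F$, so it lies in $Y$. It is homotopic to $\alpha|_{[s,s']}$ in every $P_F$, and hence in $Y$ by Lemma \ref{detect}. This proves the claim.

Fix $\epsilon>0$. The function $u\alpha$ reaches $\epsilon$ on only finitely many components of $\{u\alpha>0\}$. Choose $t$ in one of them and replace $\alpha|_{[s,s']}$ by the segment. This lowers the number of such components. After finitely many steps we have a representative of $a$ in $\{u<\epsilon\}$, and it lies in every convex set that contained $\alpha$.

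Choose coordinates so that $Q$ has center $0$ and radius $r$. Apply the preceding paragraph successively to the four functions $\pm x_i-r$, with $\epsilon=r/4$. The resulting representative lies in the square $\{|x_1|,|x_2|<5r/4\}\subset2Q$.
\end{proof}

\begin{prop}\label{planarthree}
Every $Y\subset\R^2$ satisfies \textup{(A1)}, \textup{(A2)} and \textup{(A3)}. The extension in \textup{(A2)} can be chosen in the convex hull of $\im(s)$.
\end{prop}

\begin{proof}
In (A1), for each $F$ the straight-line homotopy from $\alpha_n$ to $\alpha$ lies in $P_F$ when $n$ is large. Lemma \ref{detect} now applies.

In (A2), we extend $s$ inside the intersection of $Y$ with the convex hull of $\im(s)$. This is possible by Lemma \ref{detect} if $n=1$, and by the asphericity of that planar set if $n\geq2$. Let $\mathcal B$ consist of the intersections of $Y$ with open discs.

For (A3), let $Q$ be an open disc about $y$, of radius $r$, with $Y\cap4Q\subset U$. Put $V=Y\cap Q$, and let $a$, $y'$ and $g_n$ be as in (A3). Since $V$ contains an essential loop, there is a point $d\in Q\setminus Y$. Fix $n$ such that $g_n$ has a representative $\gamma$ of diameter less than $\min\{r,|y'-d|\}$. Then $g=ag_na^{-1}$ has winding number zero about $d$. By Lemma \ref{detect}, for all sufficiently large $F$ we have $d\in F$ and $g\neq1$ in $P_F$.

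For such an $F$, take the initial point of $a$ as base point. Let $C$ be the component of $p^{-1}(Q)$ that contains the constant class. Since $V$ carries $g$, we have $gC=C$. The lift of $\gamma$ that starts at $a\in\wt P_F$ ends at $ag_n=ga$. By Lemma \ref{crossing} it meets $C$, say at time $t$. So $Q$ carries $a[\gamma|_{[0,t]}]$ in $P_F$. As $\gamma(t)\in Q$ and $\diam\im(\gamma)<r$, the disc $2Q$ carries $a$ in $P_F$. This holds for all large $F$, hence for all $F$. By Lemma \ref{descend}, $Y\cap4Q$ carries $a$.
\end{proof}

\section{Homomorphisms from the earring group}\label{earringsection}

We now prove (A4) for planar sets, and then pass to surfaces. Give the set $G$ the topology in which the cosets $G_nv$, for $n\geq1$ and $v\in G$, form a basis. By Theorem \ref{higman}, every homomorphism from $G$ to a free group is locally constant.

\begin{lem}\label{baire}
The space $G$ is not a countable union of nowhere dense sets.
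\end{lem}

\begin{proof}
Given nowhere dense sets $N_k$, choose cosets $G_{n_1}v_1\supset G_{n_2}v_2\supset\cdots$ with $n_1<n_2<\cdots$ and $G_{n_k}v_k\cap N_k=\emptyset$. Write $v_{k+1}=w_kv_k$ and represent $w_k$ by a loop in $\E_{n_k}$. These loops shrink to $o$, so the infinite concatenations $t_k=\cdots w_{k+2}w_{k+1}w_k$ define elements of $G_{n_k}$ with $t_k=t_{k+1}w_k$. Then $t_kv_k=t_{k+1}v_{k+1}$ for all $k$. This common element lies in every coset $G_{n_k}v_k$, and so in no $N_k$.
\end{proof}

\begin{defn}
Let $U\subset\R^2$ be open and convex. A subgroup $\Gamma\leq\pi_1(P_F,y_0)$ is \emph{conjugate into $U$} if it preserves a component of $p^{-1}(U)$. Equivalently, there is a path class $c$ of $P_F$ starting at $y_0$ such that $U\setminus F$ carries every element of $\wh c(\Gamma)$.
\end{defn}

If $\Gamma$ is conjugate into $U$, then so is its image in $\pi_1(P_{F'},y_0)$ for each $F'\subset F$.

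\begin{lem}\label{intersect}
If a nontrivial subgroup $\Gamma\leq\pi_1(P_F,y_0)$ is conjugate into each of the open convex sets $U$ and $U'$, then $U\cap U'\neq\emptyset$ and $\Gamma$ is conjugate into $U\cap U'$.
\end{lem}

\begin{proof}
If $V\subset V'$ are nonempty open convex sets and $D\subset V$ is finite, then the inclusion $V\setminus D\to V'\setminus D$ is a homotopy equivalence. Indeed, both sets deformation retract to $K\setminus D$, where $K\subset V$ is a compact convex set with $D$ in its interior.

Let $j$ be a map from a CW wedge of circles to $P_F$ with $\im(j_*)=\Gamma$. Then $\Gamma$ is conjugate into a set exactly when $j$ is freely homotopic in $P_F$ to a map into that set. Let $j_1$ and $j_2$ be such maps into $U\setminus F$ and $U'\setminus F$, and put $D=F\cap U$. If $U\cap U'\neq\emptyset$, the first paragraph shows that $j_2$ is homotopic in $U'\setminus D$ to a map $j_3$ into $(U\cap U')\setminus D$. If $U\cap U'=\emptyset$, then $U'\subset P_D$, and $j_2$ is homotopic in $P_D$ to a constant map $j_3$ into $U\setminus D$.

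In both cases $j_1$ and $j_3$ map into $U\setminus D$ and are homotopic in $P_D$. By the first paragraph they are homotopic in $U\setminus D=U\setminus F$. So $j$ is homotopic to $j_3$ in $P_F$. The second case is impossible, because $\Gamma\neq1$.
\end{proof}

\begin{thm}\label{planarearring}
Every $Y\subset\R^2$ satisfies \textup{(A4)}.
\end{thm}

\begin{proof}
Replacing $Y$ by a homeomorphic copy, we may assume that it is bounded. Let $\varphi:G\to\pi_1(Y,y_0)$ be a homomorphism. If some $\varphi(G_n)$ is trivial, the constant class satisfies (A4). So assume that $\varphi(G_n)\neq1$ for all $n$.

Let $\varphi_F:G\to\pi_1(P_F,y_0)$ be the induced homomorphism. It is locally constant. By Lemma \ref{detect}, each fiber of $\varphi$ is an intersection of fibers of the $\varphi_F$, so it is closed. It contains no coset $G_nv$. Thus
\begin{equation}\label{fibers}
\text{the fibers of $\varphi$ are nowhere dense.}
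\end{equation}
Say that an open convex set $U$ \emph{absorbs} if there is an $n$ such that $\varphi_F(G_n)$ is conjugate into $U$ for every $F$. For fixed $n$, the group $\varphi_F(G_n)$ is nontrivial for all large $F$. So Lemma \ref{intersect} shows that the intersection of two absorbing sets absorbs.

\begin{clm}\label{halfplanes}
If two open half-planes $U_1$ and $U_2$ cover the plane, then one of them absorbs.
\end{clm}

\begin{proof}[Proof of claim]
Let $T_F$ be the bipartite graph whose vertices are the components of $p^{-1}(U_1)$ and of $p^{-1}(U_2)$, and whose edges are the components of $p^{-1}(U_1\cap U_2)$. It is a tree, namely the Bass--Serre tree of the splitting of $\pi_1(P_F)$ given by van Kampen's theorem. Choose a vertex $x_F$ that contains $\wt y_0$, and let $L_F(w)$ be the distance in $T_F$ from $x_F$ to $\varphi_F(w)x_F$.

A loop representing $\varphi(w)$ can be cut into some finite number $m$ of subpaths, each in $U_1$ or $U_2$. Then $L_F(w)\leq m+1$ for every $F$. Hence the sets
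\[
\{w\in G\mid L_F(w)\leq M\text{ for all }F\},\qquad M=1,2,\dots,
\]
cover $G$. They are closed, because each $L_F$ is locally constant. By Lemma \ref{baire}, one of them contains a coset $G_nv$. For $w\in G_n$ and every $F$ we get $L_F(w)\leq L_F(wv)+L_F(v)\leq2M$.

A group that acts on a tree without inversions and with a bounded orbit fixes a vertex \cite[I.4.3]{Serre}. So, for each $F$, the group $\varphi_F(G_n)$ is conjugate into $U_1$ or $U_2$. If $U_1$ failed for $F_1$ and $U_2$ failed for $F_2$, both would fail for $F_1\cup F_2$. Thus one of them works for every $F$.
\end{proof}

An open square that contains $Y$ absorbs. Given an absorbing rectangle, the claim and the closure under intersections give an absorbing subrectangle in which a longest side is shortened by the factor $2/3$. Repeating this, we obtain nested absorbing rectangles whose closures shrink to a point $y\in\R^2$. Consequently the open disc $Q_k$ of radius $1/k$ about $y$ absorbs for every $k$. We do not yet know that $y\in Y$.

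No $Q_k$ is contained in $Y$, for otherwise some $G_n$ would be killed by every $\varphi_F$, and hence by $\varphi$. Choose $d_k\in Q_k\setminus Y$. Then choose $n_1<n_2<\cdots$ so that $\varphi_F(G_{n_k})$ is conjugate into $Q_k$ for every $F$, and so that all elements of $\varphi(G_{n_k})$ have winding number zero about $d_k$. The second requirement can be met by Theorem \ref{higman}.

Call $F$ \emph{$k$-large} if $d_k\in F$ and $\varphi_F(G_{n_k})\neq1$. Such sets exist, and their supersets are again $k$-large. If $F$ is $k$-large, Lemma \ref{crossing} shows that $\varphi_F(G_{n_k})$ preserves exactly one component $C(k,F)$ of $p^{-1}(Q_k)$, and that its nontrivial elements preserve no other. This uniqueness gives a compatibility.
\begin{itemize}
\item[($*$)] Suppose that $j\leq k$ and $F\subset F'$, where $F$ is $j$-large and $F'$ is $k$-large. Then the natural map $\wt P_{F'}\to\wt P_F$ sends $C(k,F')$ into $C(j,F)$.
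\end{itemize}
Indeed, the component over $Q_j$ that contains $C(k,F')$ is preserved by the nontrivial subgroup $\varphi_{F'}(G_{n_k})$ of $\varphi_{F'}(G_{n_j})$, so it is $C(j,F')$. By equivariance, the image of $C(j,F')$ lies in a component over $Q_j$ that is preserved by $\varphi_F(G_{n_j})$, and this is $C(j,F)$.

\begin{clm}\label{loop}
There is a loop $\beta$ in $Y$, based at $y_0$, whose lift $\wt\beta_F$ to $\wt P_F$ meets $C(k,F)$ for every $k$ and every $k$-large $F$.
\end{clm}

\begin{proof}[Proof of claim]
Let $N_k\subset\pi_1(Y,y_0)$ be the set of classes that have a representative whose lift misses $C(k,F)$ for some $k$-large $F$. By ($*$), the same representative then works for every larger $F$.

Suppose that $h$ and $gh$ both lie in $N_k$, where $1\neq g\in\varphi(G_{n_k})$. Take $F$ so large that it works for both classes and $g$ is nontrivial in $P_F$. There are then paths from $\wt y_0$ to $h\wt y_0$ and from $\wt y_0$ to $gh\wt y_0$ that miss $C(k,F)$. The $g$-translate of the first also misses $C(k,F)$, and it runs from $g\wt y_0$ to $gh\wt y_0$. So $\wt y_0$ and $g\wt y_0$ are joined in the complement of $C(k,F)$, contrary to Lemma \ref{crossing}.

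It follows that $\varphi^{-1}(N_k)$ meets each open coset $G_{n_k}v$ in a subset of a single fiber of $\varphi$. By \eqref{fibers}, $\varphi^{-1}(N_k)$ is nowhere dense. Lemma \ref{baire} gives $w\in G$ such that $\varphi(w)$ lies in no $N_k$. Let $\beta$ be any representative of $\varphi(w)$.
\end{proof}

For $F$ $k$-large, let $J(k,F)\subset I$ be the closure of $\wt\beta_F^{-1}(C(k,F))$. By Claim \ref{loop} and ($*$), these sets have the finite intersection property. Let $t$ lie in all of them. Then $\beta(t)$ lies in the closure of every $Q_k$. So $y=\beta(t)$ belongs to $Y$, and $a=[\beta|_{[0,t]}]$ is a path class of $Y$ from $y_0$ to $y$.

The point $\wt\beta_F(t)$ lies over $y\in Q_k$ and in the closure of $C(k,F)$, so it lies in $C(k,F)$. For $w\in G_{n_k}$, the point $\varphi_F(w)\wt\beta_F(t)$ lies there too. This says that $Q_k$ carries $a^{-1}\varphi(w)a$ in $P_F$. That holds for every $k$-large $F$, and hence for every $F$. By Lemma \ref{descend}, $Y\cap2Q_k$ carries every element of $\wh a\varphi(G_{n_k})$. In particular $\wh a\varphi(\ell_n)\to y$.
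\end{proof}

\begin{thm}\label{lowadmissible}
Every low-dimensional space is admissible.
\end{thm}

\begin{proof}
By Proposition \ref{onedim} we may assume that $Y$ lies in a surface $S$. Attach an open collar to the boundary of $S$, if there is one. If $S$ is $\mathbb S^2$ or $\R P^2$, delete a point that is not in $Y$. By uniformization, $S$ now has a complete flat or hyperbolic metric. Let $q:\Omega\to S$ be the universal cover, where $\Omega$ is the Euclidean plane or the Klein model of the hyperbolic plane. In both cases $\Omega\subset\R^2$, and its metric balls are convex in the Euclidean sense. The set $Y'=q^{-1}(Y)$ is a covering space of $Y$. It is admissible by Proposition \ref{planarthree} and Theorem \ref{planarearring}. We transfer the four properties to $Y$.

(A1) Lift $\alpha$ and the $\alpha_n$ from a common point. The lifts of the $\alpha_n$ lie in one path class of $Y'$. They converge uniformly to the lift of $\alpha$, because $q$ is a local isometry and $\im(\alpha)$ is compact. Apply (A1) in $Y'$ and project.

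(A2) Let $\mathcal B$ consist of the sets $Y\cap q(\Delta)$, where $\Delta\subset\Omega$ is an open metric ball on which $q$ is injective. The map $s$ lifts to $s':\mathbb S^n\to Y'$, which is nullhomotopic if $n=1$. Extend $s'$ in $Y'$ within the convex hull of its image, and project. If $\im(s)\subset q(\Delta)$, the connected set $\im(s')$ lies in one of the pairwise disjoint translates of $\Delta$. That translate is convex, so it contains the image of the extension.

(A3) Apply (A3) in $Y'$ to a point over $y$ and its neighborhood $q^{-1}(U)$. Shrink the resulting neighborhood to an open set $V'$ that $q$ maps homeomorphically onto a neighborhood $V$ of $y$. Given $a$ and $g_n$ as in (A3), lift $a$ to a class $a'$ that starts in $V'$. For large $n$, the $g_n$ lift to nontrivial loop classes $g_n'$ at the endpoint of $a'$, and these converge to that endpoint. Moreover $V'$ carries $a'g_n'a'^{-1}$. So $q^{-1}(U)$ carries $a'$, and $U$ carries $a$.

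(A4) If $S$ is noncompact, then $\pi_1(S)$ is free. If $S$ is closed, then $\pi_1(S)$ maps onto $\mathbb Z$, and the kernel is free because it is the group of a noncompact surface. Applying Theorem \ref{higman} at most twice, we find an $m$ such that $\varphi(G_m)$ has trivial image in $\pi_1(S)$. Then $\varphi|_{G_m}=q_*\varphi'$ for a homomorphism $\varphi'$ from $G_m=\pi_1(\E_m,o)$ to the fundamental group of $Y'$. Apply (A4) to $\varphi'$ and project.
\end{proof}

\section{Extending morphisms of fundamental groupoids}

Throughout this section $Y$ is admissible, and $Z$ is connected, locally path-connected and metrizable.

\begin{defn}
For $A\subset Z$, let $\Pi(Z,A)$ be the groupoid of path classes of $Z$ with both endpoints in $A$, and write $\Pi(Y)=\Pi(Y,Y)$. A \emph{morphism} $\Phi:\Pi(Z,A)\to\Pi(Y)$ is a functor. It assigns a point $\Phi(z)$ to each $z\in A$, and a class from $\Phi(z)$ to $\Phi(z')$ to each class from $z$ to $z'$, and it respects products.

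We call $\Phi$ \emph{continuous} if, for each $z\in A$ and each neighborhood $U$ of $\Phi(z)$, there is a neighborhood $N$ of $z$ in $Z$ such that $U$ carries $\Phi(c)$ whenever $N$ carries $c\in\Pi(Z,A)$. Taking $A=\{z\}$, this defines continuity for homomorphisms on $\pi_1(Z,z)$.
\end{defn}

A continuous map $Z\to Y$ induces a continuous morphism on every $\Pi(Z,A)$. We will prove the converse for closed $A$.

\begin{lem}\label{normalize}
For each homomorphism $\varphi:\pi_1(Z,z)\to\pi_1(Y,y_0)$ there is a path class $b$ starting at $y_0$ such that $\wh b\varphi$ is continuous.
\end{lem}

\begin{proof}
If $\varphi$ kills all classes carried by some neighborhood of $z$, take $b$ constant. Otherwise there are $e_n\in\pi_1(Z,z)$ with $e_n\to z$ and $\varphi(e_n)\neq1$. They define a map $\E\to Z$, so (A4) gives a class $b$ from $y_0$ to a point $y$ with $\wh b\varphi(e_n)\to y$.

Since $Z$ is first countable, it suffices to show that $\wh b\varphi(c_n)\to y$ for every sequence $c_n\to z$ in $\pi_1(Z,z)$. Apply (A4) in the same way to $e_1,c_1,e_2,c_2,\dots$. We get a class $b'$ from $y_0$ to a point $y'$ such that both $g_n=\wh{b'}\varphi(e_n)$ and $\wh{b'}\varphi(c_n)$ converge to $y'$. Put $a=b^{-1}b'$. Then $ag_na^{-1}=\wh b\varphi(e_n)\to y$. By (A3), applied to tails of the sequence $(g_n)$, every neighborhood of $y$ carries $a$. Hence $y'=y$, and representatives of $a$ converge uniformly to the constant path. By (A1), $a$ is trivial. So $b'=b$, as required.
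\end{proof}

\begin{defn}
Let $A\neq\emptyset$ and let $\Phi$ be a morphism on $\Pi(Z,A)$. A loop $\gamma$ in $Z$ is \emph{$\Phi$-trivial} if $\Phi(k[\gamma]k^{-1})=1$ for one, and hence every, class $k$ from a point of $A$ to $\gamma(0)$. A subset of $Z$ is \emph{$\Phi$-trivial} if all loops in it are. These notions do not change when $\Phi$ is extended to a larger set of endpoints.
\end{defn}

\begin{lem}\label{wild}
Let $A\subset Z$ be closed and nonempty, and let $\Phi:\Pi(Z,A)\to\Pi(Y)$ be a continuous morphism. Let $W$ be the closed set of points of $Z$ that have no $\Phi$-trivial neighborhood. Then $\Phi$ extends to a continuous morphism on $\Pi(Z,A\cup W)$.
\end{lem}

\begin{proof}
For $z\in W\setminus A$, choose a class $k_z$ from a point of $A$ to $z$. Let $b_z$ be the class given by Lemma \ref{normalize} for the homomorphism $c\mapsto\Phi(k_zck_z^{-1})$ on $\pi_1(Z,z)$. For $z\in A$, let $k_z$ and $b_z$ be the constant classes at $z$ and $\Phi(z)$. Sending a class $c$ from $z$ to $z'$ to
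\[
b_z^{-1}\,\Phi(k_zck_{z'}^{-1})\,b_{z'}
\]
defines an extension of $\Phi$ to $\Pi(Z,A\cup W)$, which we still call $\Phi$. By construction, its restriction to $\pi_1(Z,z)$ is continuous for every $z\in A\cup W$.

Fix such a $z$ and a neighborhood $U$ of $\Phi(z)$, and let $V$ be given by (A3). Choose a path-connected open neighborhood $N$ of $z$ such that $V$ carries the image of every loop class at $z$ carried by $N$. If $z\notin A$, require also that $N\cap A=\emptyset$. If $z\in A$, require that $U$ carries the image of every class of $\Pi(Z,A)$ carried by $N$.

Every class of $\Pi(Z,A\cup W)$ carried by $N$ has the form $c_1^{-1}c_2$, where $c_1$ and $c_2$ start at $z$ and are carried by $N$. So it suffices to show that $U$ carries $\Phi(c)$ when $c$ is carried by $N$ and runs from $z$ to some $z'\in A\cup W$. If $z'\in A$, this holds by the choice of $N$. If $z'\in W$, local path-connectedness gives classes $e_n\in\pi_1(Z,z')$, carried by $N$, with $e_n\to z'$ and $\Phi(e_n)\neq1$. Then $\Phi(e_n)\to\Phi(z')$, and $V$ carries
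\[
\Phi(c)\Phi(e_n)\Phi(c)^{-1}=\Phi(ce_nc^{-1})
\]
for every $n$. By (A3), $U$ carries $\Phi(c)$.
\end{proof}

\begin{thm}\label{extension}
Let $A\subset Z$ be closed and nonempty, and let $\Phi:\Pi(Z,A)\to\Pi(Y)$ be a continuous morphism. There is a continuous map $f:Z\to Y$ such that $f(z)=\Phi(z)$ for all $z\in A$ and $f_*(c)=\Phi(c)$ for all $c\in\Pi(Z,A)$.
\end{thm}

\begin{proof}
By Lemma \ref{wild} we may enlarge $A$ and assume that every point of $O=Z\setminus A$ has a $\Phi$-trivial neighborhood. Fix a metric on $Y$, and a metric on $Z$ whose open balls are path-connected (Definition \ref{lpc}).

\smallskip
\textbf{Step 1: the map.} For $z\in O$ choose $r_z>0$ such that $B_{3r_z}(z)$ is $\Phi$-trivial and misses $A$, and put $V_z=B_{r_z}(z)$. If $V_z$ meets $V_{z'}$ and $r_{z'}\leq r_z$, then $V_z\cup V_{z'}\subset B_{3r_z}(z)$. So the union of two intersecting sets $V_z$ is $\Phi$-trivial.

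Choose a path $\gamma_z$ from a point of $A$ to $z$ inside the ball of radius $2d(z,A)$ about $z$. For $x\in V_z$, let $k(z,x)$ be the class of $\gamma_z$ followed by a chosen path in $V_z$ from $z$ to $x$. For $x\in V_z\cap V_{z'}$ put
\[
a(z,z')=\Phi\bigl(k(z,x)k(z',x)^{-1}\bigr).
\]
This class does not depend on $x$, because $V_z\cup V_{z'}$ is $\Phi$-trivial. Hence $a(z,z')a(z',z'')=a(z,z'')$ whenever $V_z\cap V_{z'}\cap V_{z''}\neq\emptyset$.

Let $K$ be the nerve of the cover $(V_z)_{z\in O}$, with vertex set $O$ and the weak topology. We define $h:K\to Y$ as follows. Send the vertex $z$ to $\Phi(\gamma_z(0))$. Send the edge $zz'$ to a representative of $a(z,z')$ whose diameter exceeds the infimum over all representatives by less than $r_z+r_{z'}$. The boundary of each $2$-simplex then maps to a nullhomotopic loop. Extend over the remaining simplices by (A2), in order of dimension. By induction on dimension,
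\begin{equation}\label{control}
h(\sigma^{(1)})\subset U\ \Longrightarrow\ h(\sigma)\subset U
\end{equation}
for every $U\in\mathcal B$ and every simplex $\sigma$, where $\sigma^{(1)}$ is the $1$-skeleton.

Take a locally finite partition of unity $(\lambda_z)_{z\in O}$ on $O$ with $O_z=\{\lambda_z>0\}\subset V_z$. Let $\kappa:O\to K$ be the continuous map with barycentric coordinates $\lambda_z$. Put $f=h\kappa$ on $O$ and $f=\Phi$ on $A$.

\smallskip
\textbf{Step 2: a morphism on all paths.} For $x\in O_z$, let $\tau(z,x)$ be the class of the image under $h$ of the segment from the vertex $z$ to $\kappa(x)$. If $x\in O_z\cap O_{z'}$, then $z$, $z'$ and $\kappa(x)$ lie in one simplex, so
\begin{equation}\label{change}
\tau(z,x)=a(z,z')\tau(z',x).
\end{equation}
For a path class $c$ of $Z$ from $x\in O_z$ to $x'\in O_{z'}$, put
\begin{equation}\label{psi}
\Psi(c)=\tau(z,x)^{-1}\,\Phi\bigl(k(z,x)\,c\,k(z',x')^{-1}\bigr)\,\tau(z',x').
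\end{equation}
If an endpoint of $c$ lies in $A$, omit the corresponding factors $k$ and $\tau$. By \eqref{change} and the definition of $a(z,z')$, the result does not depend on the choice of $z$ or $z'$. Thus $\Psi:\Pi(Z)\to\Pi(Y)$ is a morphism that extends $\Phi$ and equals $f$ on points.

If $\alpha$ is a path in $O_z$, we may use $z$ at both ends. The middle factor of \eqref{psi} is then trivial, because $V_z$ is $\Phi$-trivial. Also $\kappa\alpha$ lies in the star of $z$, which is contractible. Therefore
\begin{equation}\label{local}
\Psi([\alpha])=[f\alpha]\quad\text{for every path $\alpha$ in some $O_z$.}
\end{equation}

\smallskip
\textbf{Step 3: control near $A$.} Let $x_0\in A$, and let $U\in\mathcal B$ contain $y=f(x_0)$. We show that there is a $\delta>0$ such that $U$ carries $\Psi(c)$ whenever $B_\delta(x_0)$ carries $c$. Choose $\epsilon$ with $B_{4\epsilon}(y)\subset U$. Then choose $\delta\leq\epsilon$ such that $B_\epsilon(y)$ carries $\Phi(c)$ whenever $B_{5\delta}(x_0)$ carries $c\in\Pi(Z,A)$.

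Suppose that $x\in O_z\cap B_\delta(x_0)$. Then
\[
3r_z\leq d(z,A)\leq d(z,x_0)<r_z+\delta,
\]
so $r_z<\delta/2$ and $d(z,x_0)<3\delta/2$. Hence $V_z$ and $\gamma_z$ lie in $B_{5\delta}(x_0)$, and this ball carries $k(z,x)$.

Let $\sigma$ be the simplex spanned by those $z$ with $x\in O_z$. For any two of its vertices, equal or not, $B_\epsilon(y)$ carries $a(z,z')$. So $h$ sends the vertices of $\sigma$ into $B_\epsilon(y)$, and its edges to paths of diameter less than $2\epsilon+\delta\leq3\epsilon$. By \eqref{control}, $h(\sigma)\subset U$. In particular $U$ carries $\tau(z,x)$.

It follows that $U$ carries each factor of \eqref{psi} when $B_\delta(x_0)$ carries $c$, which is what we wanted. Taking $c$ constant shows that $f$ is continuous at $x_0$. As $f$ is continuous on the open set $O$, it is continuous on $Z$.

\smallskip
\textbf{Step 4: $f_*=\Psi$.} Let $\alpha$ be any path in $Z$ and let $\epsilon>0$. By Step 3, each $x\in A$ has an open neighborhood $N_x$ such that $B_\epsilon(f(x))$ carries $\Psi(c)$ whenever $N_x$ carries $c$. In particular $f(N_x)\subset B_\epsilon(f(x))$. Cut $\alpha$ into finitely many subpaths $\alpha_i$, each lying in some $O_z$ or some $N_x$. In the first case $f\alpha_i$ represents $\Psi([\alpha_i])$, by \eqref{local}. In the second case replace $f\alpha_i$ by a representative of $\Psi([\alpha_i])$ in $B_\epsilon(f(x))$, defined on the same interval. The resulting path represents $\Psi([\alpha])$ and is uniformly within $2\epsilon$ of $f\alpha$. Since $\epsilon$ was arbitrary, (A1) gives $[f\alpha]=\Psi([\alpha])$.
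\end{proof}

\section{Homomorphisms classify maps and spaces}

By Theorem \ref{lowadmissible}, the next result contains Theorem \ref{maps}.

\begin{thm}\label{precise}
Let $Y$ be admissible, let $Z$ be connected, locally path-connected and metrizable, and let $z_0\in Z$.
\begin{enumerate}[(i)]
\item For each homomorphism $\varphi:\pi_1(Z,z_0)\to\pi_1(Y,y_0)$ there are a map $f:Z\to Y$ and a path class $a$ from $y_0$ to $f(z_0)$ with $f_*=\wh a\varphi$.
\item Maps $f,g:Z\to Y$ are homotopic if and only if $g_*=\wh af_*$ on $\pi_1(Z,z_0)$ for some path class $a$ from $f(z_0)$ to $g(z_0)$.
\item If $f(z_0)=g(z_0)$ and $f_*=g_*$ on $\pi_1(Z,z_0)$, then $f$ and $g$ are homotopic relative to $z_0$.
\end{enumerate}
\end{thm}

\begin{proof}
For (i), apply Lemma \ref{normalize} and then Theorem \ref{extension} with $A=\{z_0\}$.

In (ii), a homotopy provides $a$ as the track of $z_0$. Conversely, suppose that $g_*=\wh af_*$. For $z\in Z$ put $a_z=f_*(k)^{-1}ag_*(k)$, where $k$ is a class from $z_0$ to $z$. As in \cite{Kent}, the hypothesis says exactly that $a_z$ does not depend on $k$. It follows that
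\begin{equation}\label{natural}
a_z^{-1}f_*(c)a_{z'}=g_*(c)\quad\text{for every class $c$ from $z$ to $z'$.}
\end{equation}
Let $A=Z\times\{0,1\}\subset Z\times I$. In case (iii), where $a$ is constant, add $\{z_0\}\times I$ to $A$. For $\xi=(z,t)\in A$, let $b_\xi$ be $a_z$ if $t=1$, and the constant class at $f(z)$ otherwise. Let $\pr:Z\times I\to Z$ be the projection. Define a morphism on $\Pi(Z\times I,A)$ by
\[
\Phi(c)=b_\xi^{-1}\,(f\circ\pr)_*(c)\,b_{\xi'}\quad\text{for $c$ from $\xi$ to $\xi'$.}
\]
On classes whose endpoints both have $t<1$, it agrees with $(f\circ\pr)_*$. On classes whose endpoints both have $t>0$, it agrees with $(g\circ\pr)_*$, by \eqref{natural}. Hence $\Phi$ is continuous. Theorem \ref{extension} gives a map $Z\times I\to Y$ that equals $\Phi$ at the points of $A$. This is a homotopy from $f$ to $g$, and in case (iii) it is constant on $\{z_0\}\times I$.
\end{proof}

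\begin{defn}
A space $Y$ is \emph{classifying} if conclusions (i) and (ii) of Theorem \ref{precise} hold for every connected, locally path-connected metrizable $Z$ and all base points.
\end{defn}

\begin{lem}\label{formal}
Let $X$ and $Y$ be connected, locally path-connected, metrizable and classifying. For every isomorphism $\varphi:\pi_1(X,x_0)\to\pi_1(Y,y_0)$ there are a homotopy equivalence $f:X\to Y$ and a path class $a$ with $f_*=\wh a\varphi$.
\end{lem}

\begin{proof}
By (i) there is a map $f$ with $f_*=\wh a\varphi$, and this is an isomorphism. By (i) again there is a map $g:Y\to X$ with $g_*=\wh b\,f_*^{-1}$ for some $b$. Then $(gf)_*=\wh b$, so $gf\simeq\mathrm{id}_X$ by (ii). Since $g_*$ is an isomorphism, the same argument gives $f':X\to Y$ with $f'g\simeq\mathrm{id}_Y$. Now $f'\simeq f'gf\simeq f$, so $fg\simeq\mathrm{id}_Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{spaces}]
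Low-dimensional spaces are metrizable, and they are classifying by Theorems \ref{lowadmissible} and \ref{precise}. So Lemma \ref{formal} realizes every isomorphism by a homotopy equivalence. The converse is the homotopy invariance of the fundamental group.
\end{proof}

\begin{proof}[Proof of Corollary \ref{consequences}]
(i) A product of classifying spaces is classifying, because maps, paths, homotopies and homomorphisms into a product can all be chosen one coordinate at a time. A retract of a classifying space is classifying: construct the map or homotopy in the larger space and compose with the retraction. The spaces in question are also connected, locally path-connected and metrizable, so Lemma \ref{formal} applies.

(ii) The natural homomorphism from the group of homotopy classes of self-homotopy equivalences to $\operatorname{Out}(\pi_1(X))$ is onto by Lemma \ref{formal}. It is injective because $X$ satisfies conclusion (ii) of Theorem \ref{precise}.

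(iii) If $Z$ is locally path-connected, then $X$ and $X^{\lpc}$ receive the same maps from $Z$ and from $Z\times I$, and they have the same path classes. So $X^{\lpc}$ is classifying, and likewise $Y^{\lpc}$. Both are connected, locally path-connected and metrizable, and their fundamental groups are those of $X$ and $Y$. Lemma \ref{formal} completes the proof.
\end{proof}

\end{document}
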